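# Multiple Returns Build the Classical Above-Threshold-Ionization Plateau: Exact Low-Frequency Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional quasistatic model of hydrogen in a linearly polarized field as the Keldysh parameter $\gamma$ tends to zero at fixed field strength. For every launch phase except the field crest and an explicit sequence tending to it, we prove a limit formula for the joint energy and angular distribution of the plateau electrons. The plateau is carried by multiple-return trajectories and has probability of order $\gamma^4$, while the first return contributes only order $\gamma^6$. The leading-order plateau ends at $8.77U_p$ instead of $10U_p$, and its angular density diverges on the polarization axis. The contributing trajectories form a complete binary tree, and the uncertainty exponent of the rescattering vanishes in the same limit.

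## I. Introduction

High-order above-threshold-ionization (ATI) spectra contain a plateau [1], which is attributed to electrons that the laser drives back to the ion [2,3]. In the usual classical picture the ion acts once, in a hard collision. The first return then gives the cutoff $10.007U_p$, where $U_p$ is the ponderomotive energy. Later returns have lower cutoffs and are weakened by transverse spreading [4].

Liu, Chen and Hu [5] kept the Coulomb force along the whole trajectory. Their simulation at $\gamma=0.71$ gave a plateau ending near $8U_p$, and photoelectron angular distributions (PADs) with more emission along the field than in Ref. [3]. They linked these features to chaotic multiple returns and measured the dimension $0.75$ for a set of singular initial conditions.

Much is now known about the mechanism. Coulomb focusing enhances late returns [6], and forward and soft recollisions shape the low-energy spectrum [7,8]. Daněk, Hatsagortsyan and Keitel described the focusing by successive impulses [9]. Xia *et al.* identified a forward glory, produced by a ring of launch momenta [10]. Closest to the present work, Hao *et al.* found by experiment and simulation that the third return can dominate the high-energy spectrum [11]. A recent Coulomb-corrected $S$-matrix calculation also finds enhanced late returns [12]. To our knowledge, the resulting plateau distribution and its frequency dependence have not been derived from Newton's equation.

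We first reduce that equation to an explicit map and obtain the limiting spectrum and PAD, with their constants (Theorem 1). We then use the map to show that the effective dimension of the singular set tends to one (Theorem 2). Theorem 1 is resolved in the launch phase. For the sum over all phases we prove the corresponding lower bound only.

## II. The Quasistatic Model at Low Frequency

We use the model of Ref. [5]. In atomic units the field is $F\cos\omega t$, and $\gamma=\omega/F$. An electron appears at a phase $\phi\in(-\pi/2,\pi/2)$ with weight proportional to $f^{-1}e^{-2/(3f)}$, where $f=F\cos\phi$. It starts at $x=0$, $z=-\eta/2$, where $\eta$ is the largest root of $f\eta^3-\eta^2+2\eta+1=0$. Its velocity $v_{x0}>0$ is transverse and has density $(2v_{x0}/f)e^{-v_{x0}^2/f}$.

We fix $0<F\le0.09$, which includes the value $0.06$ of Ref. [5]. Then $\eta>8.2$ and $f\eta^2=\eta-2-1/\eta>6.07$.

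Measure time in units of $1/\omega$ and length in units of $F/\omega^2$. Put
$$\varepsilon=\gamma^2\sqrt F,\qquad \zeta=\eta\sqrt F/2,\qquad v_{x0}=\gamma\sqrt F\,V .$$
Then $\zeta^2\cos\phi>1.51$, and $\mathbf r=(z,x)$ obeys
$$\ddot{\mathbf r}=-\varepsilon^2\frac{\mathbf r}{r^3}-\cos t\;\mathbf e_z,\qquad \mathbf r(\phi)=(-\varepsilon\zeta,0),\qquad \dot{\mathbf r}(\phi)=(0,\varepsilon V).\tag{1}$$
The law of $V$ is
$$\frac{2\gamma^2}{\cos\phi}\,V e^{-\gamma^2V^2/\cos\phi}\,dV.\tag{2}$$
An escaping electron has drift momentum $p=\lim_{t\to\infty}(\dot z+\sin t,\,|\dot x|)$ and ATI energy $E=2|p|^2U_p$.

For $\varepsilon=0$ the motion is
$$z_0(t)=\cos t-\cos\phi+(t-\phi)\sin\phi .$$
Its zeros after $\phi$ are the *returns*. We call $\phi$ *regular* if $\phi\ne0$ and all returns are simple zeros. Besides $0$, this excludes only the soft-recollision phases $\phi_n\downarrow0$ given by $\phi_n+\cot\phi_n=(n+\frac12)\pi$, $n\ge1$.

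A regular phase has finitely many returns $t_1<\dots<t_N$, and none if $\phi<0$. Write
$$\tau_k=t_k-\phi,\qquad u_k=\dot z_0(t_k)=\sin\phi-\sin t_k,\qquad c_k=2/|u_k| .$$

Let $R(t;q)$ be the broken line that starts from $R(\phi;q)=0$ with slope $q$, and whose slope jumps by $-c_j/R(t_j;q)$ at each return. This jump is the familiar impulse of a fast recollision [9]. The values $R_k(q)=R(t_k;q)$ satisfy
$$R_k(q)=\tau_kq-\sum_{j<k}\frac{c_j(\tau_k-\tau_j)}{R_j(q)} .\tag{3}$$
For equally spaced returns of equal speed, this is the map of Hénon that Devaney related to the baker transformation [13].

**Proposition.** *The odd function $R_k$ has exactly $2^{k-1}$ zeros. They are real, simple and distinct from the zeros of $R_j$, $j<k$. Each sequence of signs of $R_1,\dots,R_{k-1}$ occurs at exactly one of them.*

*Proof.* Suppose inductively that
$$R_k(q)=\tau_kq-\sum_a\frac{m_a}{q-a},\qquad m_a>0,\tag{4}$$
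where $a$ runs over the $2^{k-1}-1$ earlier zeros. Suppose also that each of the $2^{k-1}$ complementary intervals carries its own sign sequence.

On each interval $R_k$ increases from $-\infty$ to $+\infty$. It therefore has one zero there, which splits the interval according to the sign of $R_k$. Its degree allows no other zeros. Hence
$$\frac1{R_k(q)}=\sum_{R_k(a)=0}\frac1{R_k'(a)\,(q-a)},\qquad R_k'(a)>0.\tag{5}$$
Inserting these expansions in (3) gives (4) for $k+1$. ∎

The weight of the $k$th return will be
$$G_k=\sum_{R_k(a)=0}\frac{|a|}{R_k'(a)} .\tag{6}$$
Thus $G_1=0$, and $G_k>0$ for $k\ge2$. Expanding (3) and (5) at infinity gives two sum rules, of which the first is Boole's identity [14]:
$$\sum_a\frac1{R_k'(a)}=\frac1{\tau_k},\qquad \sum_a\frac{a^2}{R_k'(a)}=\frac{\sigma_k^2}{\tau_k},\qquad \sigma_k^2=\sum_{j<k}c_j\Big(\frac1{\tau_j}-\frac1{\tau_k}\Big).\tag{7}$$
So $G_k\le\sigma_k/\tau_k$, with equality for $k=2$.

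The attraction near the tunnel exit reduces the transverse velocity by a factor $\kappa=Y'(\infty)$, where
$$Z''=\cos\phi-Z^{-2},\qquad Y''=-YZ^{-3},\qquad (Z,Z',Y,Y')(0)=(\zeta,0,0,1).\tag{8}$$

Four lemmas connect (1) with (3). Limits are taken along arbitrary sequences $\varepsilon\to0$. The launch phase may vary along the sequence, provided that it converges to a regular phase, to which $z_0,t_k,\kappa,R_k$ refer. Constants $c,C>0$ do not depend on $\varepsilon$.

**Lemma 1 (launch).** *Fix a small $\delta>0$ and put $t_0=\phi+\delta$. There is $\kappa_0>0$, with $\kappa_0\le\kappa\le1$, such that:*

*(a) For all real $V>0$, on $[\phi,t_0]$, both $z-z_0$ and $\dot z-\dot z_0$ tend uniformly to zero, and $\kappa_0\varepsilon V\le\dot x\le\varepsilon V$.*

*(b) For bounded complex $V$, the solution at $t_0$ is holomorphic in $V$. Uniformly in $V$, $(x,\dot x)/\varepsilon\to\kappa V(\delta,1)$, and $(z,\dot z)$ differs from its value for $V=0$ by $O(\varepsilon^{3/2})$.*

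*Proof.* Set $t=\phi+\sqrt\varepsilon\,s$, $z=-\varepsilon Z$, $x=\varepsilon^{3/2}VY$ and $\lambda=\varepsilon V^2$. Then
$$Z''=\cos t-\frac{Z}{(Z^2+\lambda Y^2)^{3/2}},\qquad Y''=-\frac{Y}{(Z^2+\lambda Y^2)^{3/2}},$$
with the initial data of (8). Choose $\delta$ so that $A=\min_{[\phi,t_0]}\cos t-\zeta^{-2}$ satisfies $2A\zeta^2>1$.

For $\lambda\ge0$ we have $Z\ge\zeta+As^2/2$. As long as $Y'\ge0$ we also have $0\le Y\le s$, so
$$1\ge Y'\ge1-\int_0^\infty\frac{s\,ds}{(\zeta+As^2/2)^3}=1-\frac1{2A\zeta^2}>0 .$$
The Coulomb term of $Z''$ has bounded integral, so it changes $\dot z$ by $O(\sqrt\varepsilon)$. This proves (a). The same bounds hold for (8).

For small complex $\lambda$, let $\Delta$ be the difference between $(Z,Y)$ and its value at $\lambda=0$. While $|\Delta|\le c(1+s)$, we have $|\Delta''|\le C(1+s)^{-6}(|\Delta|+|\lambda|)$. Gronwall's inequality gives $|\Delta'|\le C|\lambda|$ throughout. The solution with $\lambda=0$ converges to that of (8) on bounded intervals, and its Coulomb terms have uniformly integrable tails. This proves (b). ∎

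**Lemma 2 (escape).** *Consider real solutions at a fixed time $t_*>\phi$ that is not a return, and put $W=\dot x(t_*)$. The remaining Coulomb impulse $\int_{t_*}^\infty\varepsilon^2r^{-2}dt$ is $o(\varepsilon)$ in each of the following cases:*

*(a) $(z,\dot z)\to(z_0,\dot z_0)$ at $t_*$, and there are no later returns;*

*(b) $(z,\dot z)\to(z_0,\dot z_0)$ at $t_*$, $|W|/\varepsilon\to\infty$ and $x(t_*)/W\ge c$;*

*(c) $|W|\ge c$ and $x(t_*)/W\ge c$.*

*Proof.* We argue up to the first time at which the accumulated impulse reaches $\varepsilon$.

In case (c), $|x|\ge c(1+t-t_*)$, so the impulse is $O(\varepsilon^2)$. In the other cases $\dot z-\dot z_0=o(1)$ uniformly. Away from small fixed neighborhoods of the returns, $|z|\ge c(1+t-t_*)$, which again gives $O(\varepsilon^2)$. Inside these neighborhoods $|\dot z|\ge c$ and $|x|\ge c|W|$, which gives $O(\varepsilon^2/|W|)=o(\varepsilon)$. So the value $\varepsilon$ is never reached. ∎

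Let $\bar z$ be the solution for $V=0$, continued beyond $t_0$ without the Coulomb force. It is real and converges to $z_0$ in $C^1$ on bounded intervals. It therefore has simple zeros $\bar t_k\to t_k$.

**Lemma 3 (weak passages).** *Let $V_*$ be real, with $R_j(\kappa V_*)\ne0$ for all $j<k$. If $k\le N$, put $t_\varepsilon=\bar t_k-\varepsilon^{2/3}$. If $k=N+1$, let $t_\varepsilon$ be a fixed time after all returns. For $V$ in a complex disc about $V_*$ that does not depend on $\varepsilon$, the solution is holomorphic in $V$, and*
$$(z-\bar z)/\varepsilon\to0,\qquad x/\varepsilon-R(t;\kappa V)\to0$$
*uniformly on $[t_0,t_\varepsilon]$, with bounded time derivatives. If $k\le N$, the angular momentum $L_\varepsilon(V)=(z\dot x-x\dot z)(t_\varepsilon)$ satisfies*
$$L_\varepsilon(V)/\varepsilon\to-u_kR_k(\kappa V)\quad\text{in }C^1\text{ near }V_*.\tag{9}$$

*Proof.* Put $X=(z-\bar z)/\varepsilon$ and $\xi=x/\varepsilon$. Take the disc so small that $\operatorname{Re}R_j(\kappa V)^2\ge c$ for $j<k$. Stop the solution if $|X|+|\xi-R|$ reaches a small constant. Until then,
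$$\operatorname{Re}(z^2+x^2)\ge c(\bar z^2+\varepsilon^2).$$
Near $t_j$, $j<k$, this follows from $\operatorname{Re}z^2\ge\bar z^2/2-3\varepsilon^2|X|^2$. Elsewhere it follows from $|\bar z|\ge c\varepsilon^{2/3}$. The force is therefore holomorphic, and
$$|\ddot X|+|\ddot\xi|\le C\varepsilon/(\bar z^2+\varepsilon^2).$$
The right side has bounded integral, and its integral away from $t_1,\dots,t_{k-1}$ tends to zero.

Along a subsequence on which $V$ converges, $(X,\xi)$ thus converges uniformly to a broken line. Put $t=\bar t_j+\varepsilon s$. By dominated convergence, the jump of its slope at $t_j$ is
$$-\int_{-\infty}^\infty\frac{(u_js+X,\ \xi)\,ds}{[(u_js+X)^2+\xi^2]^{3/2}}=\Big(0,-\frac{c_j}{\xi}\Big),$$
with $X,\xi$ evaluated at $t_j$. By Lemma 1(b) the limit is $(0,R)$, so the stopping bound is never attained.

Since $z(t_\varepsilon)\to0$ and $\dot z(t_\varepsilon)\to u_k$, the convergence (9) is uniform on the disc. Cauchy's formula gives convergence of the derivative. ∎

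An elastic deflection through an angle $\vartheta$ at the $k$th return produces the drift momentum
$$P_k(\vartheta)=(\sin t_k+u_k\cos\vartheta,\ |u_k|\sin\vartheta).$$
In particular $P_k(0)=(\sin\phi,0)$.

**Lemma 4 (close passage).** *Suppose that $R_k(\kappa V_*)=0$, that $V\to V_*$ through real values, and that $|L_\varepsilon(V)|/\varepsilon^2\to B\in(0,\infty]$. Then the electron escapes for small $\varepsilon$, and $p\to P_k(\vartheta)$, where $\cot(\vartheta/2)=|u_k|B$.*

*Proof.* Put $\ell=|L_\varepsilon(V)|$, $b=\ell^{2/3}$ and $w=\varepsilon^2/\ell$. By (9), $\ell=o(\varepsilon)$. Hence
$$\varepsilon\ll w\le C,\qquad c\varepsilon^{4/3}\le b\ll\varepsilon^{2/3},\qquad \varepsilon^2/b=o(w).$$
For $L=z\dot x-x\dot z$ and $h=|\dot{\mathbf r}|^2/2-\varepsilon^2/r$, equation (1) gives
$$\dot L=x\cos t,\qquad \frac{d}{dt}(h+z\cos t)=-z\sin t,\qquad \frac{d^2}{dt^2}\frac{r^2}{2}=2h+\frac{\varepsilon^2}{r}-z\cos t.\tag{10}$$

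*Approach.* Follow the electron from $t_\varepsilon$ until $|z|=b$. While $\dot z$ is close to $u_k$, the elapsed time is $O(\varepsilon^{2/3})$ and the Coulomb impulse is $O(\varepsilon^2/|z|)=o(w)$. So $\dot z=u_k+o(1)$ throughout.

Initially $\dot x=O(\varepsilon)$, and the definition of $L$ gives $x=O(\ell+\varepsilon^{5/3})$. This bound persists, because $|\dot x|\le C\varepsilon+C\varepsilon^2/|z|$. By (10), $L$ changes by $o(\ell)$. At the end of this stage $x=o(b)$, $\dot x=o(w)$ and $h=u_k^2/2+o(1)$.

*Collision.* By (10), $r^2$ is uniformly convex while $r$ and the elapsed time are small. The electron therefore regains its entry radius after a time $O(b)$. Meanwhile $h$ changes by $o(1)$ and $L$ by $O(b^2)=o(\ell)$.

The inequality $L^2\le2hr^2+2\varepsilon^2r$ gives $r\ge c\ell$. Convexity then gives $r^2\ge c[\ell^2+(t-t_{\min})^2]$, where $t_{\min}$ is the time of closest approach. So the Coulomb impulse is $O(w)$.

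Let $\mathbf n$ be $\mathbf r/r$ turned through a right angle in the positive sense. The Coulomb acceleration equals $(\varepsilon^2/L)\dot{\mathbf n}$. Integrating, as for Hamilton's hodograph, gives
$$\dot{\mathbf r}_{\rm out}-\dot{\mathbf r}_{\rm in}=\pm w(\mathbf n_{\rm out}-\mathbf n_{\rm in})+o(w)+O(b)\,\mathbf e_z .$$
At both ends the speed tends to $|u_k|$, and the velocity becomes radial because $\ell/b\to0$. Any limiting deflection angle thus satisfies $|u_k|\sin(\vartheta/2)=B^{-1}\cos(\vartheta/2)$. In particular $\vartheta<\pi$. The transverse component gives $|\dot x_{\rm out}|=w[1+\cos\vartheta+o(1)]$. Also $x_{\rm out}=O(\ell+\varepsilon^{5/3}+wb)=o(w)$.

*Departure.* Convexity persists up to $t_*=t_k+\delta'$, for a small fixed $\delta'$. The further impulse is therefore $O(\varepsilon^2/b)=o(w)$. At $t_*$ we obtain
$$|\dot x|=w[1+\cos\vartheta+o(1)],\qquad x/\dot x\to\delta',\qquad \dot z+\sin t_*\to\sin t_k+u_k\cos\vartheta .$$
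If $B<\infty$, then $|\dot x|\to(1+\cos\vartheta)/B=|u_k|\sin\vartheta>0$, and Lemma 2(c) applies. If $B=\infty$, then $\vartheta=0$, and Lemma 2(b) applies. ∎

## III. Results

### A. Limiting ATI Spectra and PADs

Let $\langle g\rangle_\phi$ be the average of $g(p)$ over the law (2). Trajectories without a final momentum may be assigned any bounded value, since this does not affect the result.

**Theorem 1.** *Fix $0<F\le0.09$. Let $g$ be bounded and continuous, and let it vanish for $E\le2U_p$. As $\gamma\to0$, uniformly on compact sets of regular phases,*
$$\boxed{\ \langle g\rangle_\phi=\frac{\gamma^4\sqrt F}{\kappa^2\cos\phi}\left[\sum_{k=2}^N\frac{G_k}{u_k^2}\int_0^\pi\frac{g(P_k(\vartheta))}{\sin^2(\vartheta/2)}\,d\vartheta+o(1)\right].}\tag{11}$$
*If $N\ge1$, collisions at the first return come from a small fixed neighborhood of $V=0$, which contributes*
$$\frac{\gamma^6F}{\kappa^2\tau_1^2u_1^4\cos\phi}\left[\int_0^\pi g(P_1(\vartheta))\frac{\cos(\vartheta/2)}{\sin^3(\vartheta/2)}\,d\vartheta+o(1)\right].\tag{12}$$

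*Proof.* The probability that $V>\varepsilon^{-2/3}$ is at most $\exp(-c\varepsilon^{-1/3})$, so we discard these velocities. For each nonnegative zero $a$ of each $R_k$, choose a small interval $J_a$ about $a/\kappa$ on which (9) holds. These finitely many intervals can be taken disjoint.

We claim that there is $B_0$ such that, for small $\varepsilon$, every remaining $V$ outside the sets
$$I_a=\{V\in J_a:\ |L_\varepsilon(V)|\le B_0\varepsilon^2\}$$
leads to escape with $|p|<1$. Otherwise there is a sequence of counterexamples with $\varepsilon\to0$ and $B_0\to\infty$. Along a subsequence one of three cases occurs.

1. $V\to\infty$, with $\varepsilon V\to0$. Lemmas 1(a) and 2(b) apply.
2. $\kappa V$ converges to a point that is not a zero of any $R_k$. Lemma 3 with $k=N+1$ and Lemma 2(a) apply.
3. $\kappa V$ converges to a zero. Lemma 4 applies with $B=\infty$.

In each case $p\to(\sin\phi,0)$, a contradiction. The claim follows.

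By (9), we can use $\beta=L_\varepsilon(V)/\varepsilon^2\in[-B_0,B_0]$ as a coordinate on $I_a$, and uniformly
$$|dV|=\frac{\varepsilon\,[1+o(1)]}{|u_k|\,\kappa R_k'(a)}\,|d\beta| .$$
For $\beta\ne0$, Lemma 4 gives $g(p)\to g(P_k(\vartheta))$ with $|\beta|=\cot(\vartheta/2)/|u_k|$. We take $B_0$ so large that this limit vanishes for $|\beta|>B_0$.

If $a>0$, then $V\to a/\kappa$ on $I_a$. By (2) and dominated convergence, $I_a$ contributes
$$\frac{2\gamma^2\varepsilon}{\kappa^2\cos\phi}\,\frac{a}{|u_k|R_k'(a)}\left[\int_{-\infty}^{\infty}g(P_k(\vartheta))\,d\beta+o(1)\right].$$
Each sign of $\beta$ has $|d\beta|=d\vartheta/[2|u_k|\sin^2(\vartheta/2)]$, and the positive zeros supply half of $G_k$. Summing gives the right side of (11).

If $a=0$, then $k=1$, and $L_\varepsilon(0)=0$ by symmetry. Hence $V=\varepsilon|\beta|[1+o(1)]/(|u_1|\kappa\tau_1)$, and only one sign of $\beta$ occurs. This gives (12), which is $o(\gamma^4)$.

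Uniformity follows because the phase was allowed to vary along the sequence and the limits are continuous in $\phi$. ∎

The two orders have a geometric origin. A hard first collision requires a launch velocity in a disc of radius $O(\varepsilon)$. A hard later collision requires one in an annulus of radius $O(1)$ and width $O(\varepsilon)$. For the same reason (11) contains the two-dimensional Rutherford law, although the model is three-dimensional.

To locate the end of the plateau, define
$$\Phi(\tau)=4-\frac{4\sin\tau}{\tau}+\frac{2(1-\cos\tau)}{\tau^2},\qquad E_*=2U_p\max_{\tau\ge2\pi}\Phi(\tau)\approx8.77U_p .\tag{13}$$
The maximum lies at $\tau\approx10.85$. This is the known kinematic cutoff of the third return [4], whereas the unrestricted maximum of $\Phi$ gives $10.007U_p$.

**Corollary.**

*(a) As $\phi$ ranges over the regular phases, the limit law (11) contains every energy in $(2U_p,E_*)$. At each regular phase, the probability that $E>E_*$ is $o(\gamma^4)$.*

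*(b) If $|P_k(\pi)|>1$ for some $k\ge2$, the limit law gives a cone of small half-angle $\alpha$ about the axis a mass asymptotically proportional to $\alpha$. The corresponding mass in (12) is $O(\alpha^2)$.*

*(c) In the complete ensemble of all phases, every energy interval in $(2U_p,E_*)$ has probability at least $c\gamma^4$ for small $\gamma$. Electrons launched with $V=o(\gamma)$ form a vanishing fraction of it. These include the first-return electrons of (12), for which $V=O(\gamma^2)$.*

*Proof.* The function $|P_k(\vartheta)|^2$ is affine in $\cos\vartheta$ and equals $\sin^2\phi<1$ at $\vartheta=0$. So the energy law has no atoms above $2U_p$, and each return fills this range up to its backscattering energy.

For arbitrary times $\phi<t=\phi+\tau$, put
$$\Pi=2\sin t-\frac{\cos\phi-\cos t}{\tau}=\Big(2-\frac{\sin\tau}{\tau}\Big)\sin t+\frac{1-\cos\tau}{\tau}\cos t .$$
At a return, $P_k(\pi)=(\Pi,0)$. At fixed $\tau$, the maximum of $\Pi^2$ is $\Phi(\tau)$. For $\phi>0$, the function $z_0$ decreases until $\pi-\phi$ and then increases to $z_0(\phi+2\pi)>0$. Thus $\tau_k>2\pi$ exactly when $k\ge2$, which gives the upper bound $E_*$.

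At a maximum of $\Pi^2$ over $\tau\ge2\pi$ we have $0=\partial_\phi\Pi=z_0(t)/\tau^2$, so $t$ is a return. Shift both times by a multiple of $\pi$ so that $|\phi|\le\pi/2$. Since $|\Pi|>2$, the return is simple and $0<\phi<\pi/2$. It therefore persists at nearby regular phases. This proves (a).

Near backscattering, the angle to the axis is asymptotic to $|u_k|(\pi-\vartheta)/|P_k(\pi)|$. The density in (11) is positive at $\vartheta=\pi$, while that in (12) vanishes linearly. This proves (b).

The first statement of (c) follows from (a), (11) and Fatou's lemma. The second follows because (2) gives $\operatorname{Prob}(V\le V_0)\le C\gamma^2V_0^2$ in the complete ensemble. ∎

Part (b) is a backward glory in the sense of Ford and Wheeler [15]. The momenta lie on the same kinematic circles that produce the side lobes in Ref. [3], but (11) weights them differently.

### B. Dimension of the Chaotic Rescattering

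By the Proposition and Lemma 4, the electron can pass the ion on any prescribed sequence of sides before a hard collision. The only restriction is that the first side is fixed by $V>0$. We now estimate how finely these trajectories divide the launch plane.

As in Ref. [5], we classify outcomes by the sign of $p_z$. We perturb the launch velocity, whereas Ref. [5] perturbs the phase. Call $(\phi,V)$ *$d$-uncertain* if both signs of $p_z$ occur for launch velocities in $[V-d,V+d]$.

Put $\Lambda=\ln(1/d)$. Let $f_\gamma(d)$ be the $d$-uncertain fraction of the area of the rectangle
$$\Lambda^{-2}\le\phi\le1,\qquad \Lambda^{-1}\le V\le\Lambda^3 .$$
A law $f\sim d^{\alpha}$ corresponds to the dimension $D_0=1-\alpha$.

**Theorem 2.** *For every $\alpha>0$ and all sufficiently small $d$,*
$$\liminf_{\gamma\to0}f_\gamma(d)\ge d^{\alpha}.$$
*Thus, when $\gamma\to0$ is taken before $d\to0$, the uncertainty exponent is zero and $D_0=1$.*

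*Proof.* Let $M$ be the least integer with $M^M\ge1/d$, so that $M\ln M\sim\Lambda$. Take a regular phase with
$$\frac1{40M^2}\le\sin\phi\le\frac1{20M^2}.\tag{14}$$
We shall find $M^M$ zeros of one $R_k$ that are separated by at least $M^{-M(1+o(1))}$. Constants in this proof do not depend on $M$ or $\phi$.

*Step 1: the returns.* They solve $\cos t=y(t)$, where $y(t)=\cos\phi-(t-\phi)\sin\phi$. Call the interval on which $|y|\le\frac12$ the middle stage. It lasts at least $20M^2$, and each interval $[n\pi,(n+1)\pi]$ inside it contains exactly one return, in its middle third. The stage therefore has at least $6M^2$ returns, with gaps at least $2\pi/3$ and $|u_j|\ge\frac12$.

Up to the end of this stage there are at most $CM^2$ returns, with gaps at most $2\pi$ and $\tau_j\ge1$. At each of them $-\frac12\le y\le1-\sin\phi$. Hence $|u_j|\ge\sqrt{(\sin\phi)/2}-\sin\phi$, and $1\le c_j\le CM$.

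*Step 2: the zeros.* Let $k_0$ be the first index in the middle stage, and let $k$ be the least odd integer with $k\ge k_0+5M^2$. Consider sign sequences made of $M+2$ blocks of alternating sign:

- the first block is positive and ends at $k_0+M$;
- the next $M$ blocks have arbitrary lengths in $[M,2M)$;
- the last block ends at $k-1$.

The Proposition gives $M^M$ corresponding positive zeros $a$ of $R_k$.

Fix one of them. The broken line $R(t;a)$ vanishes at times $\phi=\theta_0<\dots<\theta_{M+2}=t_k$. On each arch $[\theta_i,\theta_{i+1}]$ the function $|R|$ is concave. The length $T_i$ of an arch is at least $cM$. It is at most $CM$ for the inner arches and at most $CM^2$ for the two outer ones.

*Step 3: heights and slopes.* Let an arch have length $T$, height $H$ and midpoint $m$. Summing its kicks gives
$$|R(m)|=\frac12\sum_j\operatorname{dist}(t_j,\text{ends})\frac{c_j}{|R_j|}\ge\frac{cT^2}{H}.$$
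Since $H/2\le|R(m)|\le H$, we obtain $|R(m)|\ge cT$. In particular, the slopes $w_i=|\dot R(\theta_i)|$ are at least $c$.

Each $\theta_i$ borders an arch whose kicks all lie at distance at least $1$ from $\theta_i$. Between $\theta_i$ and the summit of that arch, $|R|\ge c|t-\theta_i|$. The kicks there, including the one at the summit, add up to at least $w_i$. So $w_i\le C\sum_jc_j/|t_j-\theta_i|$, which gives
$$w_0,\,w_1\le CM^3,\qquad w_i\le C\ln M\quad(i\ge2).\tag{15}$$
All the kicks in arch $i$ add up to $w_i+w_{i+1}$. At each of them, therefore,
$$|R_j|\ge1/(w_i+w_{i+1}).\tag{16}$$

*Step 4: expansion along an arch.* The derivative $D(t)=\partial_qR(t;a)$ is a positive, increasing broken line. It obeys the linear equation in which the slope jumps by $c_jD(t_j)/R_j^2$ at $t_j$. On arch $i$, let $D_+$ be the solution of this equation that vanishes at $\theta_i$ with slope $1$. Let $D_-$ be the one that vanishes at $\theta_{i+1}$ with slope $-1$.

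In the derivative of $|R|D_\pm$ the two jumps cancel. Between kicks, $\sqrt{|R|D_\pm}$ is a geometric mean of positive linear functions. It is therefore concave on the whole arch. At the midpoint this yields
$$|R|D_+\le\frac{w_iT_i^2}{4},\qquad |R|D_-\le\frac{w_{i+1}T_i^2}{4},\qquad \frac{\dot D_+}{D_+}-\frac{\dot D_-}{D_-}\le\frac8{T_i}.$$
The Wronskian $\dot D_+D_--D_+\dot D_-$ is constant and equals $D_+(\theta_{i+1})$. Hence
$$D_+(\theta_{i+1})\le\frac{w_iw_{i+1}T_i^3}{2R(m)^2}\le Cw_iw_{i+1}T_i .$$

On the first arch $D=D_+$. For $i\ge1$, let $\delta^-$ and $\delta^+$ be the distances from $\theta_i$ to the preceding and following kicks. Positivity gives $\dot D(\theta_i)\le D(\theta_i)/\delta^-$. The linear equation preserves the ordering of values and slopes. Comparing $D$ with $D_+$ at the first kick of the arch therefore gives
$$D(\theta_{i+1})\le D(\theta_i)\Big(\frac1{\delta^-}+\frac1{\delta^+}\Big)D_+(\theta_{i+1}).$$

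Each $\delta^\pm$ has the form $|R_j|/w_i$. By (15) and (16), the growth factor is at most $CM\ln^4M$ for $3\le i\le M$. Each of the other four arches contributes at most $M^C$. Consequently
$$R_j'(a)\le K:=M^C(CM\ln^4M)^M=M^{M(1+o(1))}\qquad(j\le k).$$

*Step 5: separation.* For two of the chosen zeros $a\ne\tilde a$, some $R_j$ with $j<k$ takes opposite signs. Equation (4) and the Cauchy–Schwarz inequality give Loewner's inequality
$$|R_j(a)-R_j(\tilde a)|\le|a-\tilde a|\sqrt{R_j'(a)R_j'(\tilde a)} .$$
By (15) and (16), the left side is at least $cM^{-3}$. Therefore
$$|a-\tilde a|\ge d_0:=cM^{-3}/K=M^{-M(1+o(1))},\qquad d_0\le d .$$

*Step 6: return to Newton's equation.* Since $k$ is odd, $u_k\ge\frac12$. The first component of $P_k(\vartheta)$ is $\sin\phi-u_k(1-\cos\vartheta)$. It is positive for small $\vartheta$ and negative for $\vartheta=\pi/2$. By (9) and Lemma 4, for small $\gamma$ both signs of $p_z$ occur within $d_0/4$ of each point $a/\kappa$.

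The intervals of length $d_0$ centered at these points are thus $d$-uncertain, and they are disjoint because $\kappa\le1$. They lie in the rectangle for small $d$, because $c\le a=w_0\le CM^3$ and $\kappa\ge c$. Their total length is $M^Md_0=d^{o(1)}$.

The phases (14) form an interval of length at least $cM^{-2}$, and the rectangle has area at most $\Lambda^3$. Fatou's lemma completes the proof. ∎

## IV. Conclusions and Discussions

At low frequency, the plateau of the quasistatic model is carried by the binary tree of trajectories generated by (3). Formula (11) gives its height, shape and angular distribution. Relative to the first return, Coulomb focusing increases the yield by a factor of order $\gamma^{-2}$.

These results are consistent with three observations in Ref. [5]: the drop of the spectrum well below $10U_p$, the strong emission along the field, and the multiple returns within the plateau. The plateau trajectory displayed there has $V\approx0.75$, while the displayed $10U_p$ trajectory has $V\approx3.5\times10^{-4}$. At $\gamma=0.71$ the comparison is only qualitative.

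Theorem 2 shows that no positive uncertainty exponent holds uniformly in the frequency. This resembles the approach to dimension one in nonhyperbolic chaotic scattering [16]. It does not determine the dimension at a fixed frequency.

Two limitations remain. First, we have not bounded from above the contribution of shrinking neighborhoods of the crest and of the soft-recollision phases, where electrons can be recaptured. Formula (11) can be integrated over any compact set of regular phases, but for the complete ensemble it is proved only as a lower bound.

Second, the theorems concern the classical model. The focused trajectories pass the ion at distances of order $F^{-1/2}$, with transverse momenta of order $\gamma F^{1/2}$. Their transverse action is of order $\gamma\hbar$, so diffraction should limit the enhancement in a real atom. This suggests caution when classical trajectory simulations are used to predict absolute plateau yields at long wavelengths.
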